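\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{notat}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\kk}{\overline{k}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
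\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Quot}{Quot}

\title{Rees algebras with weak residual conditions\\ and generic staircase matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a linearly presented module of projective dimension one over $k[x_1,\ldots,x_d]$. Costantini, Price, and Weaver found the equations of the Rees algebra $\cR(E)$, and proved that it is Cohen-Macaulay, when $E$ satisfies $G_s$ and its presentation matrix has rank one modulo $s<d$ of the variables. We give a short, self-contained proof of their theorem. In both of its cases, the defining ideal is a specialization of an ideal attached to a generic staircase matrix. An elementary induction shows that the generic ideal is Cohen-Macaulay, and a dimension count does the rest.
\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra $\cR(I)=\bigoplus_{j\geq 0}I^j$ of an ideal $I$ is the coordinate ring of the blowup along $V(I)$. Its counterpart for a finitely generated module $E$ over a Noetherian domain $R$ is the quotient $\cR(E)$ of the symmetric algebra $\cS(E)$ by its $R$-torsion. A choice of $n$ generators of $E$ gives an isomorphism $\cR(E)\cong R[T_1,\ldots,T_n]/\cJ$, and a basic problem is to find generators of the \emph{defining ideal} $\cJ$.

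Most solutions require a bound on the local numbers of generators, of the kind introduced in \cite{AN72}. A module $E$ of rank $e$ satisfies $G_s$ if $\mu(E_\fq)\leq \hgt\fq+e-1$ whenever $\fq$ is a prime of height between $1$ and $s-1$. For linearly presented modules of projective dimension one over $k[x_1,\ldots,x_d]$, the ideal $\cJ$ was determined under $G_d$ in \cite{MU96,SUV03}. The condition $G_{d-1}$ is studied in \cite{Nguyen14,Nguyen17,CPW23}, and related recent work includes \cite{FRS25,Kumar25}. For arbitrary $s$, Costantini, Price, and Weaver \cite{CPW24} obtained the following result. Our purpose is to give it a simpler proof.

\begin{thmx}\label{thmA}
Let $R=k[x_1,\ldots,x_d]$ with $k$ any field, let $2\leq s\leq d-1$, and put $\fp=(x_1,\ldots,x_s)$. Let $E$ be an $R$-module of projective dimension one and rank $e$, with $\mu(E)=n\geq d+e$, satisfying $G_s$. Suppose that $E$ is presented by an $n\times(n-e)$ matrix $\varphi$ of linear forms with $I_1(\varphi)=(x_1,\ldots,x_d)$, whose reduction $\overline\varphi$ modulo $\fp$ has rank one. Write $[\ell_1\ldots\ell_{n-e}]=[T_1\ldots T_n]\cdot\varphi$ and $\cL=(\ell_1,\ldots,\ell_{n-e})$. After row and column operations over $k$, one of the following cases occurs.
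\begin{enumerate}
\item[{\rm(a)}] The matrix $\overline\varphi$ vanishes outside its last column. Then
$$\cJ=\cL:\fp=\cL+I_s(M),$$
where $M$ is the matrix over $k[T_1,\ldots,T_n]$ with $[\ell_1\ldots\ell_{n-e-1}]=[x_1\ldots x_s]\cdot M$.
\item[{\rm(b)}] The matrix $\overline\varphi$ vanishes outside the last $d-s$ entries of its last row. Then
$$\cJ=\cL:\fp=\cL+I_s(M)+I_{s+1}(C),$$
where $M$ is the matrix over $k[T_1,\ldots,T_n]$ with $[\ell_1\ldots\ell_{n-e-d+s}]=[x_1\ldots x_s]\cdot M$, and $C$ is any matrix with $[\ell_1\ldots\ell_{n-e}]=[x_1\ldots x_s\ \,T_n]\cdot C$.
\end{enumerate}
In both cases $\cR(E)$ is a Cohen-Macaulay domain of dimension $d+e$.
\end{thmx}

The statement in \cite{CPW24} also assumes that $G_{s+1}$ fails. This is automatic, as $\mu(E_\fp)=n-1\geq s+e$. Our argument also yields the second main result of that paper, on the special fiber ring $\cF(E)=\cR(E)\otimes_Rk$.

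\begin{thmx}\label{thmB}
In Theorem~\ref{thmA}, the ring $\cF(E)\cong k[T_1,\ldots,T_n]/I_s(M)$ is a Cohen-Macaulay domain. Its dimension is $s+e$ in case {\rm(a)} and $d+e-1$ in case {\rm(b)}.
\end{thmx}

The only earlier proof known to us is that of \cite{CPW24}. It builds $\cR(E)$ one column of $\varphi$ at a time, following \cite{Madsen}, and relies on \cite{Avramov81,BM16,SUV03}. In case (b), each step also uses residual intersections, a linkage argument, and a comparison of two ideals at all primes of height one. We replace all of this by one induction on a \emph{generic} matrix, followed by a dimension count. Beyond standard facts on depth and dimension, the proof of Theorem~\ref{thmA} quotes nothing.

Several ideas are borrowed. The isomorphism of height one ideals in our induction is a generic version of the one in \cite[Section 5]{CPW24}, which goes back to \cite{KPU11,BM16}. Such inductions by elementary biliaison are standard for determinantal ideals; see \cite{GMN13,KR21}. Specialization of generically perfect ideals is due to \cite{EN67}, and the count in Lemma~\ref{irreducible} is the usual one for symmetric algebras \cite{Avramov81,HR86}. Our contribution is to observe that a single family of generic ideals is closed under the induction and specializes to both cases of Theorem~\ref{thmA}. For generic matrices the auxiliary ideal in the induction is prime for free, and this is what shortens the proof.

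The paper is organized as follows. Section~\ref{sec:prelim} treats the generic ideals and their specializations. Section~\ref{sec:setting} reduces both theorems to one inequality of dimensions, which is verified in Section~\ref{sec:column} for case (a) and in Section~\ref{sec:row} for case (b). Section~\ref{sec:example} contains an example and a question.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field with algebraic closure $\kk$, and $V(\cdot)$ denotes a zero set over $\kk$. We write $I_h(\cdot)$ for the ideal of $h\times h$ minors of a matrix; it is zero if there are no such minors.

\subsection{Staircase matrices}

We begin with the generic ideals.

\begin{defn}\label{staircase}
Let $1\leq h_1\leq\cdots\leq h_m$. A \emph{generic staircase matrix} of type $(h_1,\ldots,h_m)$ is a matrix $Z=(z_{ij})$ with $m$ columns, in which the $z_{ij}$ with $i\leq h_j$ are distinct variables and all other entries are zero. Let $U$ be a standard graded polynomial ring over $k$ whose variables include these and $u_1,\ldots,u_{h_m}$. Write $Z_j$ for the first $j$ columns of $Z$, put $f_j=\sum_{i\leq h_j}u_iz_{ij}$, and define
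$$H(Z)=(f_1,\ldots,f_m)+I_{h_1}(Z_1)+\cdots+I_{h_m}(Z_m).$$
For $m=0$ we set $H(Z)=0$.
\end{defn}

Notice that $I_h(Z)\subseteq H(Z)$ for every $h\geq h_m$, since $I_h(Z)=0$ when $h>h_m$.

If all the $h_j$ are equal, $H(Z)$ is a generic residual intersection of a complete intersection, and the next result is known \cite{HU90}. In general $H(Z)$ is given by rank conditions of the kind that arise for Schubert varieties \cite{LM98}, so the statement may be familiar in that language. We prove it directly.

\begin{thm}\label{generic}
The ring $U/H(Z)$ is a Cohen-Macaulay domain of dimension $\dim U-m$.
\end{thm}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Put $H=H(Z)$ and $h=h_m$. If $h=1$, then $H=(z_{11},\ldots,z_{1m})$, so assume that $h\geq2$. Write
$$u=u_h,\qquad y=z_{hm},\qquad f_m=uy+g.$$
Let $Y$ consist of the first $h-1$ rows of $Z_{m-1}$. It is a generic staircase matrix of type $(\min\{h_j,h-1\})_{j<m}$. Put
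$$H'=H(Z_{m-1}),\qquad D=U/H',\qquad K=H(Y)+(u).$$
The variable $u$ does not occur in the generators of $H(Y)$. By induction, $D$ and $U/K$ are therefore Cohen-Macaulay domains, of dimensions $\dim U-m+1$ and $\dim U-m$. Moreover,
\begin{equation}\label{K}
K=H'+(u)+I_{h-1}(Y).
\end{equation}
Indeed, $I_{h-1}(Y)\subseteq H(Y)$, and an index $j<m$ with $h_j<h$ contributes the same generators to $H'$ and to $H(Y)$. If $h_j=h$, the two quadrics agree modulo $u$, and the two ideals of minors lie in $I_{h-1}(Y)$. Setting $z_{ij}=0$ for all $j<m$ shows that $u\notin H'$ and $g\notin K$. In particular, $u$ and $f_m$ are nonzero in $D$.

For an $(h-1)$-minor $\delta$ of $Y$, let $\Delta$ be the $h$-minor of $Z$ obtained by bordering it with row $h$ and column $m$. The coefficient of $y$ in $\Delta$ is $\delta$. In the matrix of $\Delta$, multiply the last row by $u$ and add to it $u_i$ times row $i$ for each $i<h$. The entries of the last row become the corresponding $f_j$, so $u\Delta=f_m\delta$ in $D$. Now $KD$ is generated by $u$ and the minors $\delta$, by \eqref{K}. Since $I_h(Z_{m-1})\subseteq H'$, the ideal $HD$ is generated by $f_m$ and the minors $\Delta$. Hence
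\begin{equation}\label{biliaison}
u\cdot HD=f_m\cdot KD.
\end{equation}

\emph{The ring $U/H$ is Cohen-Macaulay.} We apply the depth lemma \cite[1.2.9]{BH93} twice, at the homogeneous maximal ideal. As $D/KD$ has depth $\dim D-1$, the module $KD$ has depth $\dim D$. By \eqref{biliaison} we have $HD\cong KD$, so $\depth D/HD\geq\dim D-1$. As $HD\neq0$, the ring $U/H=D/HD$ is Cohen-Macaulay of dimension $\dim D-1=\dim U-m$.

\emph{The ideal $H$ is prime.} The generators of $H'$ and $K$ do not involve $y$. Thus $D=D_0[y]$ for a domain $D_0$, and $u$ and the minors $\delta$ generate a prime ideal $K_0$ of $D_0$ with $g\notin K_0$. Let $P$ be the kernel of the $D_0$-algebra map $D\to\Quot(D_0)$ with $y\mapsto-g/u$. Then $HD\subseteq P$ by \eqref{biliaison}. Conversely, let $0\neq F\in P$ have leading term $\alpha y^r$, where necessarily $r\geq1$. Clearing denominators in $F(-g/u)=0$ gives $\alpha g^r\in uD_0\subseteq K_0$, so $\alpha\in K_0$. The generators of $K_0$ are the coefficients of $y$ in $f_m$ and in the minors $\Delta$. Hence $HD$ contains an element $\alpha y+\beta$ with $\beta\in D_0$. Subtracting $y^{r-1}(\alpha y+\beta)$ from $F$ and inducting on $r$ gives $F\in HD$. So $HD=P$ is prime.
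\end{proof}

\subsection{Specialization}

We need the following standard consequence; compare \cite{EN67}.

\begin{cor}\label{specialize}
Let $\sigma\colon U\to S$ be a $k$-algebra map to a polynomial ring over $k$, and let $J=\sigma(H(Z))S$. If $\dim S/J=\dim S-m$, then $S/J$ is Cohen-Macaulay and $\dim S/\fq=\dim S-m$ for each associated prime $\fq$ of $S/J$.
\end{cor}

\begin{proof}
Let $v_1,\ldots,v_N$ be the variables of $U$. By Theorem~\ref{generic}, $(U/H(Z))\otimes_kS$ is a Cohen-Macaulay affine domain of dimension $N+\dim S-m$. Its quotient by the $N$ elements $v_i-\sigma(v_i)$ is $S/J$, so these elements generate an ideal of height $N$. Such an ideal is unmixed and has Cohen-Macaulay quotient \cite[Section 2.1]{BH93}.
\end{proof}

\section{Modules with a rank one condition}\label{sec:setting}

In this section we carry out the part of the proof that is common to the two cases.

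\begin{set}\label{setting}
Adopt the hypotheses of Theorem~\ref{thmA}, and put $m=n-e\geq d$ and $S=R[T_1,\ldots,T_n]$. Then $\varphi$ has rank $m$, we have $\cS(E)=S/\cL$, and $\cJ/\cL$ is the $R$-torsion of $S/\cL$.
\end{set}

We first recall the normal form from \cite[Section 3]{CPW24}. Since $\overline\varphi$ has rank one and $R/\fp$ is factorial, $\overline\varphi$ is a column times a row. By degrees, one factor has entries in $k$ and the other has linear entries. The latter span the linear forms of $R/\fp$, because $I_1(\varphi)=(x_1,\ldots,x_d)$. So row and column operations over $k$ make $\overline\varphi$ zero except for the entries $x_{s+1},\ldots,x_d$, placed at the end of its last column or of its last row. If $\varphi$ is already as in (a) or (b), this takes only a linear change of the $T_i$ or of $x_{s+1},\ldots,x_d$, respectively, which does not affect the assertions.

In both cases we may now write
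\begin{equation}\label{C}
[\ell_1\ldots\ell_m]=[x_1\ldots x_s\ \,t]\cdot C,\qquad C=\begin{pmatrix}M&\psi\\0&w\end{pmatrix}.
\end{equation}
Here $M$ and $\psi$ are matrices of linear forms in $k[T_1,\ldots,T_n]$, of sizes $s\times p$ and $s\times(m-p)$, and
$$\begin{array}{llll}
\text{in the column case,}& p=m-1,& t=x_{s+1}T_{n-d+s+1}+\cdots+x_dT_n,& w=[\,1\,];\\[2pt]
\text{in the row case,}& p=m-d+s,& t=T_n,& w=[x_{s+1}\ldots x_d].
\end{array}$$
Note that $s\leq p<m$. The candidate for the defining ideal is
$$J=\cL+I_s(M)+I_{s+1}(C),$$
and Cramer's rule gives $\fp J\subseteq\cL$. In the column case $I_{s+1}(C)=I_s(M)$.

\begin{rem}\label{choice}
In the row case, $J$ is unchanged if $C$ is replaced by any matrix satisfying the first equation in \eqref{C}. To see this, let $\partial$ be the Koszul differential of the regular sequence $x_1,\ldots,x_s,T_n$. Two choices of a column differ by $\partial\omega$ for some $\omega\in\bigwedge^2S^{s+1}$. For other columns $c_1,\ldots,c_s$ we have $\partial c_i\in\cL$ and $\omega\wedge c_1\wedge\cdots\wedge c_s=0$. Applying $\partial$ shows that $\det[\partial\omega,c_1,\ldots,c_s]\in\cL$. Thus changing one column at a time changes the minors only by elements of $\cL$.
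\end{rem}

\begin{notat}
We write points of $\kk^{\,d+n}$ as $(a,b,c)$, where $a\in\kk^{\,s}$, $b\in\kk^{\,d-s}$, and $c\in\kk^{\,n}$ are the values of $x_1,\ldots,x_s$, of $x_{s+1},\ldots,x_d$, and of $T_1,\ldots,T_n$. Set
$$X_j=V(\ell_1,\ldots,\ell_j)\setminus V(\fp),\qquad W=V(J+\fp S),$$
$$\Gamma=\{(a,c)\mid a\neq0,\ aM(c)=0\},\qquad \Theta=\{c\mid\rank M(c)<s\}.$$
\end{notat}

The next lemma is the only place where $G_s$ is used.

\begin{lemma}\label{irreducible}
For $1\leq j\leq m$, the set $X_j$ is irreducible of dimension $d+n-j$, and $T_n$ does not vanish identically on it.
\end{lemma}

\begin{proof}
Let $\Sigma_i\subseteq\kk^{\,d}$ be the locus where $\rank\varphi\leq m-i$. For $1\leq i\leq s-1$, a prime $\fq\supseteq I_{m-i+1}(\varphi)$ is nonzero and has $\mu(E_\fq)\geq e+i$. So $G_s$ gives
\begin{equation}\label{codim}
\codim\Sigma_i\geq i+1\qquad\text{for }1\leq i\leq s-1.
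\end{equation}
Next, $\Sigma_s$ contains no point $(a,b)$ with $a\neq0$. Otherwise, every matrix
$$\varphi(\lambda a,b')=\lambda\varphi(a,b)+\overline\varphi(b'-\lambda b),\qquad \lambda\in\kk,\quad b'\in\kk^{\,d-s},$$
would have rank at most $m-s+1$. Then $\Sigma_{s-1}$ would contain a linear space of codimension $s-1$, contradicting \eqref{codim}.

Now project $X_j$ to $\kk^{\,d}$. Outside $\Sigma_1\cup V(\fp)$ it is a vector bundle of rank $n-j$, so this open part is irreducible of dimension $d+n-j$. The rest of $X_j$ lies over the strata $\Sigma_i\setminus\Sigma_{i+1}$ with $1\leq i\leq s-1$. On such a stratum, the first $j$ columns of $\varphi$ have rank at least $j-i$. The part of $X_j$ above it thus has dimension at most
$$(d-i-1)+(n-j+i)<d+n-j.$$
By Krull's height theorem, every component of $X_j$ has dimension at least $d+n-j$, and so meets the vector bundle. This proves the first claim.

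By the Auslander--Buchsbaum formula, the associated primes of $E$ have height at most one. By $G_s$, the module $E$ is free at the primes of height one. So $E$ is torsion-free and embeds in a free module. Its minimal generators $\epsilon_1,\ldots,\epsilon_n$ are nonzero, hence some $R$-linear map $\theta\colon E\to R$ has $\theta(\epsilon_n)\neq0$. The row $[\theta(\epsilon_1)\ldots\theta(\epsilon_n)]$ annihilates $\varphi$. Evaluating it at a general point of $\kk^{\,d}$ gives a point of $X_j$ with $c_n\neq0$.
\end{proof}

\begin{cor}\label{GammaTheta}
The sets $\Gamma$ and $\Theta$ are irreducible, and $T_n$ vanishes identically on neither. Moreover, $\dim\Theta<\dim\Gamma=s+n-p$.
\end{cor}

\begin{proof}
By \eqref{C} we have $X_p\cong\Gamma\times\kk^{\,d-s}$, and $\Gamma$ projects onto $\Theta$ with fibers of positive dimension.
\end{proof}

We can now reduce both theorems to a bound on the dimension of $W$.

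\begin{prop}\label{criterion}
With Setting~\ref{setting}, suppose that $\dim W<d+e$.
\begin{enumerate}
\item[{\rm(a)}] We have $\cJ=\cL:\fp=J$, and $\cR(E)$ is a Cohen-Macaulay domain of dimension $d+e$.
\item[{\rm(b)}] The ring $\cF(E)\cong k[T_1,\ldots,T_n]/I_s(M)$ is a Cohen-Macaulay domain of dimension $s+n-p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\fp J\subseteq\cL\subseteq J$, we have $V(J)=X_m\cup W$. So $\dim S/J=d+e=\dim S-m$ by Lemma~\ref{irreducible}. Let $Z$ be the generic staircase matrix with $h_j=s$ for $j\leq p$ and $h_j=s+1$ for $p<j\leq m$. The substitution
$$Z\mapsto C,\qquad [u_1\ldots u_{s+1}]\mapsto[x_1\ldots x_s\ \,t]$$
specializes $H(Z)$ to $J$. By Corollary~\ref{specialize}, $S/J$ is Cohen-Macaulay, and each of its associated primes $\fq$ has $\dim V(\fq)=d+e$.

As $\dim W<d+e$ and $X_m$ is irreducible of dimension $d+e$, it follows that $V(\fq)\supseteq X_m$. Now $X_m$ contains all points $(a,b,0)$ with $a\neq0$, so $\fq\cap R=0$. Hence $S/J$ is torsion-free over $R$, which gives $\cJ\subseteq J$. On the other hand, $J\subseteq\cL:\fp\subseteq\cJ$. Finally, $\cR(E)$ is a domain because it embeds in the polynomial ring $\cS(E)\otimes_R\Quot(R)$.

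(b) Setting $x_1=\cdots=x_d=0$ maps $\cJ=J$ onto $I_s(M)$. This gives the presentation of $\cF(E)$, and shows that $I_s(M)=\cJ\cap k[T_1,\ldots,T_n]$ is prime. Its zero set is $\Theta$, so $\hgt I_s(M)\geq p-s+1$ by Corollary~\ref{GammaTheta}. By the Eagon--Northcott theorem \cite{EN62}, a proper ideal of maximal minors of an $s\times p$ matrix over a polynomial ring, with $s\leq p$, has height at most $p-s+1$, and has Cohen-Macaulay quotient if equality holds. The claim follows.
\end{proof}

\section{The column case}\label{sec:column}

Here $p=m-1$, and the required bound is immediate.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB} in case {\rm(a)}]
Modulo $\fp$ we have $\ell_m\equiv t=x_{s+1}T_{n-d+s+1}+\cdots+x_dT_n$. So $W$ lies in the zero set of $t$ on $\{0\}\times\kk^{\,d-s}\times\Theta$. By Corollary~\ref{GammaTheta}, this product is irreducible of dimension at most $d+n-p-1=d+e$. The function $t$ is not identically zero on it: take $b=(0,\ldots,0,1)$ and $c\in\Theta$ with $c_n\neq0$. Hence $\dim W<d+e$. Proposition~\ref{criterion} applies, with $J=\cL+I_s(M)$ and $s+n-p-1=s+e$.
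\end{proof}

\section{The row case}\label{sec:row}

Here $p=m-d+s$, so $\dim\Gamma=d+e=\dim X_m$. By Lemma~\ref{irreducible} and Corollary~\ref{GammaTheta}, each of the sets
$$\Theta,\qquad X_m\cap V(T_n),\qquad \Gamma\cap V(T_n)$$
has dimension less than $d+e$. It suffices to cover $W$ by their images under polynomial maps.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB} in case {\rm(b)}]
Let $(0,b,c)\in W$. By \eqref{C} and the definition of $J$,
$$c_nb=0,\qquad c\in\Theta,\qquad \rank C(b,c)\leq s.$$
If $b=0$, the point lies in $\{0\}\times\{0\}\times\Theta$. Suppose that $b\neq0$. Then $c_n=0$, and some nonzero row vector $(a,\lambda)$ annihilates $C(b,c)$, that is,
$$aM(c)=0,\qquad a\psi(c)+\lambda b=0.$$
Since $b\neq0$, we must have $a\neq0$. If $\lambda=0$, then $(a,b,c)\in X_m\cap V(T_n)$ by \eqref{C}, and our point is its image under $(a,b,c)\mapsto(0,b,c)$. If $\lambda\neq0$, rescale so that $\lambda=1$. Then $(a,c)\in\Gamma\cap V(T_n)$, and our point is its image under $(a,c)\mapsto(0,-a\psi(c),c)$.

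Hence $\dim W<d+e$. Proposition~\ref{criterion} applies, with $s+n-p-1=d+e-1$, and Remark~\ref{choice} accounts for the other choices of $C$.
\end{proof}

\section{An example and a question}\label{sec:example}

We close with an instance of the row case having the smallest size for which $s<d-1$.

\begin{ex}
Let $d=4$, $s=2$, $e=1$, and
$$\varphi=\begin{pmatrix}x_1&0&0&0\\x_2&x_1&0&0\\0&x_2&x_1&0\\0&0&x_2&x_1\\0&0&x_3&x_4\end{pmatrix},
\qquad\text{so that}\qquad
C=\begin{pmatrix}T_1&T_2&T_3&T_4\\T_2&T_3&T_4&0\\0&0&x_3&x_4\end{pmatrix}.$$
The maximal minors $x_1^4$ and $x_2^2(x_2x_4-x_1x_3)$ of $\varphi$ are coprime, so its cokernel satisfies $G_2$. The staircase has type $(2,2,3,3)$, and $\cJ$ is generated by $\cL$ together with
$$T_1T_3-T_2^2,\qquad x_3T_2T_4+x_4(T_1T_4-T_2T_3),\qquad x_3T_3T_4+x_4(T_2T_4-T_3^2).$$
\end{ex}

Only staircases with at most two distinct column heights were needed for Theorem~\ref{thmA}, whereas Theorem~\ref{generic} allows any number.

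\begin{quest}
For which linear presentations $\varphi$ with $\rank\overline\varphi>1$ is $\cJ$ a specialization of some ideal $H(Z)$ of the same height?
\end{quest}

\end{document}
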